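\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A spinor construction for singly periodic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three existence theorems of Hauswirth,
Morabito and Rodr\'\i guez for properly embedded singly periodic minimal
surfaces whose quotients have prescribed genus and six or infinitely many
Scherk-type ends. Planes are joined by small necks in the spinor
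representation, where the gluing is a linear integral equation.
\end{abstract}

\maketitle

\section{Introduction}

A minimal surface in $\R^3$ is \emph{singly periodic} when the translations
preserving it are the integer multiples of one vector $T$, which we take
along the $x_2$-axis. The classical examples of Scherk~\cite{S} have as
quotients in $\R^3/T$ spheres with four ends, each asymptotic to the
quotient of a half-plane parallel to $T$. An end with this behavior is said
to be of \emph{Scherk type}.

Mart\'\i n and Ramos Batista~\cite{MRB} found an example of genus one with
six such ends, modelled on the Costa surface. Hauswirth, Morabito and
Rodr\'\i guez~\cite{HMR} reached every genus, starting from the
Costa-Hoffman-Meeks surfaces. Their paper has three main theorems, and we
shall prove all of them by a single argument. The first reads as follows.

\begin{theorem}[\cite{HMR}]\label{th1}
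Let $k\geqslant1$. There is a one-parameter family of properly embedded
singly periodic minimal surfaces with period $T$ whose quotients have genus
$k$ and six Scherk-type ends.
\end{theorem}

The doubly periodic surfaces of Karcher~\cite{K}, Meeks and
Rosenberg~\cite{MR} and Rodr\'\i guez~\cite{R}, divided only by the period of
their ends, have genus zero, infinitely many Scherk-type ends and two limit
ends. Mazet and Traizet~\cite{MaT} added any number of handles to the most
symmetric ones by a conjugate construction. The second theorem gives
families with a prescribed mirror plane.

\begin{theorem}[\cite{HMR}]\label{th2}
Let $k\geqslant1$. There are two one-parameter families $\cK_1,\cK_2$ of
properly embedded singly periodic minimal surfaces with period $T$ whose
quotients have genus $k$, infinitely many horizontal Scherk-type ends and
two limit ends. Each surface in $\cK_i$ is symmetric in a plane orthogonal
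to the $x_i$-axis.
\end{theorem}

Examples of genus zero with a single limit end were obtained by Mazet,
Rodr\'\i guez and Traizet~\cite{MRT}. The third theorem allows any genus.

\begin{theorem}[\cite{HMR}]\label{th3}
Let $k\geqslant0$. There is a one-parameter family of properly embedded
singly periodic minimal surfaces with period $T$ whose quotients have genus
$k$, infinitely many horizontal Scherk-type ends and one limit end.
\end{theorem}

We also show that distinct members of each family are not congruent, and
that $\cK_1$ and $\cK_2$ are disjoint and lie in one three-parameter family,
which the method of~\cite{HMR} did not provide. Our surfaces degenerate to
planes joined by catenoids. We do not claim that they coincide with the
surfaces built in~\cite{HMR}.

The proofs in~\cite{HMR} match Cauchy data, and need the mapping properties
of the Jacobi operators of the glued pieces, including a nondegeneracy
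theorem for the Costa-Hoffman-Meeks surfaces. The work closest to ours uses
instead Traizet's method of opening nodes~\cite{T1}. With it Chen, Connor
and Li~\cite{CCL}, following Li's thesis, proved a result containing
Theorem~\ref{th1}. Morabito and Traizet~\cite{MoT} applied it to infinitely
many planar ends, relying on the theory developed in~\cite{T2}. In that
method one first obtains holomorphic differentials with prescribed periods on
a degenerating Riemann surface, then solves a nonlinear system to make them
the Weierstrass data of a conformal immersion, and finally closes the
periods.

Here the first two steps are replaced by one linear equation,
\eqref{eq:integral} below, for the spinor of the surface. Conformality is
then automatic, there are no zeros to locate, and infinitely many necks cost
no more than finitely many. The limit of the period problem is solved by
minimizing a convex function. The only tools are Cauchy's formula, a Neumann
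series and the implicit function theorem.

Several ideas are borrowed. For the spinor representation see Kusner and
Schmitt~\cite{KS}. Gluing across necks by means of the kernels of the separate
components appears in Tuite and Zuevsky~\cite{TZ} for spinors, and in
Grushevsky, Krichever and Norton~\cite{GKN} for differentials. The passage
from periods to balance equations is Traizet's~\cite{T1}, and the device of
prescribing the flux through each layer comes from~\cite{MoT}. Our neck
positions are those of configurations found by Connor and Weber~\cite{CW}
and in~\cite{CCL}. We obtain them by the electrostatic argument of
Stieltjes~\cite[\S6.7]{Sz}.

Section~\ref{sec:stack} describes the positions of the necks, and
section~\ref{sec:spinor} constructs the spinor. The periods are closed in
section~\ref{sec:periods}, and embeddedness is proved in
section~\ref{sec:embedded}. The three theorems are deduced in
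section~\ref{sec:proofs}.

\section{A balanced stack of planes and necks}\label{sec:stack}

We identify $\R^3$ with $\C\times\R$ by $(x_1+ix_2,x_3)$ and dilate so that
$T=(\pi i,0)$. Put $n=k+1$.

\medskip\noindent{\bf The sheets.}
For each $l$ in an interval $\Lambda\subset\Z$ take a copy $Z_l$ of the
cylinder $\C/\pi i\Z$, called a \emph{sheet}. The necks joining $Z_l$ to
$Z_{l+1}$ form \emph{layer} $l$. Layer $0$ has $n$ necks, numbered
$1,\dots,n$, and every other layer has one. Layer $l$ has a weight $c_l$,
and we set $c_l=0$ if there is no such layer. Theorems~\ref{th1}, \ref{th2}
and~\ref{th3} correspond to the following choices.
\begin{enumerate}[\quad {Case} 1.]
\item $\Lambda=\{-1,0,1\}$, with $c_{-1}=2n-1$ and $c_0=n$.
\item $\Lambda=\Z$, with $c_l=n$ for all $l$.
\item $\Lambda=\{l\leqslant2\}$, with $c_l=n$ for all $l\leqslant1$.
\end{enumerate}
Sheets other than the top and bottom ones (when these exist) are
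\emph{inner}. Let $\Lambda_*$ be the set of $l\ne0$ for which $Z_l$ is inner,
and let $\sigma_l=c_{l-1}-c_l$. In case~1,
$(\sigma_{-1},\sigma_0,\sigma_1)=(1-2n,n-1,n)$. In the other cases
$\sigma_l=0$, except that $\sigma_2=n$ in case~3. Thus
\begin{equation}\label{eq:order}
\sigma_l-\sigma_0\ \text{ is zero on inner sheets, positive at the top,
negative at the bottom.}
\end{equation}

\noindent{\bf The energy.}
For real $q_1<\dots<q_n$ and $u$, define
\[
E(q,u)=-2\sum_{i<j}\log\sinh(q_j-q_i)
+\sum_j\big(c_{-1}\log\cosh q_j+c_1\log\cosh(q_j-u)\big).
\]

\begin{lemma}\label{lem:energy}
The function $E$ has a critical point $(q^\circ,0)$ with
$q^\circ_{n+1-j}=-q^\circ_j$. Its Hessian is positive definite in $q$, and
in $(q,u)$ if $c_1>0$.
\end{lemma}

\begin{proof}
The functions $-\log\sinh$ and $\log\cosh$ have positive second derivatives
and $c_{-1}>0$, which gives the last assertion. The number
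$s=c_{-1}+c_1-2(n-1)$ equals $1$ or $2$, and
\[
E(q,0)=-2\sum_{i<j}\log(\tanh q_j-\tanh q_i)+s\sum_j\log\cosh q_j .
\]
Every term is bounded below, so $E(q,0)\to+\infty$ when $q$ leaves the
compact subsets of $\{q_1<\dots<q_n\}$. By strict convexity there is a unique
minimum point $q^\circ$, and uniqueness gives its symmetry. Hence
$\partial_uE(q^\circ,0)=-c_1\sum_j\tanh q_j^\circ=0$.
\end{proof}

\noindent{\bf The parameters.}
A neck $\nu$ of layer $l$ has two \emph{mouths}, $\nu^-$ on $Z_l$ and
$\nu^+$ on $Z_{l+1}$. If $a$ is one of them, $a^*$ is the other. Each mouth
has a position $p_a$, given by
\[
\begin{array}{lll}
p_{j^-}=q_j,& p_{j^+}=q'_j&\text{in layer }0,\\[2pt]
p_{\nu^-}=\frac{i\pi}2+u_l,& p_{\nu^+}=\frac{i\pi}2&\text{in layer }l=-1,\\[2pt]
p_{\nu^-}=\frac{i\pi}2+u_l,& p_{\nu^+}=0&\text{in layer }l\neq-1,0,
\end{array}
\]
where $u_l=0$ unless $l\in\Lambda_*$. Each neck has a size $\rho_\nu$, and we
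put $\rho_{\nu^+}=\rho_\nu$, $\rho_{\nu^-}=-\bar\rho_\nu$. The unknowns form a
bounded family of \emph{complex} numbers
\[
\xi=\big((\rho_\nu),\,(q_j),\,(q_j'),\,(u_l)_{l\in\Lambda_*}\big),
\]
measured in the supremum norm. The central value $\xi^\circ$ has
$q=q'=q^\circ$, $u_l=0$, $\rho_j=1$ in layer $0$, and $\rho_\nu=c_l$ in
layer $l\ne0$.

Fix $\delta\in(0,\frac1{20})$ so that at $\xi^\circ$ any two mouths of a
sheet are more than $10\delta$ apart. From now on
$\|\xi-\xi^\circ\|<\delta$. For a small real number $t$ we define
\[
r_a=t\rho_a,\qquad \theta_l=\tfrac12\arcsin(2t\sigma_l),
\]
and we assume $|r_a|<\delta/2$. A sheet has at most $n+1$ mouths, and there
are only finitely many kinds of sheets. For this reason all the estimates
below are uniform in $l$, $a$ and $\xi$.

\section{A family of spinors on the stack}\label{sec:spinor}

A holomorphic map $F=(f,g)$ with values in $\C^2$ defines the closed
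$\R^3$-valued form
\begin{equation}\label{eq:omega}
\omega=\big(f^2dz-\overline{g^2dz},\ 2\re(fg\,dz)\big).
\end{equation}
Its local primitives are harmonic and induce the metric
$(|f|^2+|g|^2)^2|dz|^2$. They are therefore minimal immersions wherever
$F\neq0$. The pair $(1,0)$ gives a horizontal plane, and $(1,1/z)$ gives the
catenoid $(z+1/\bar z,\,2\log|z|)$.

\medskip\noindent{\bf The gluing.}
Let $D_l$ be $Z_l$ minus the closed disks $|z-p_a|\leqslant|r_a|^2/\delta$.
Write $v=z-p_a$ near a mouth $a$, and $v_*=z-p_{a^*}$ near $a^*$. For $t>0$,
identify the annuli $|r_a|^2/\delta<|v|,|v_*|<\delta$ by
\[
v_*=\bar r_a^{\,2}/\bar v .
\]
This rule is symmetric in $a$ and $a^*$, because $r_{a^*}=-\bar r_a$. We obtain
a Riemann surface $\Sigma$, with coordinate $z$ on even sheets and $\bar z$
on odd ones. It consists of planar pieces joined along a graph with $n-1$
independent cycles, so its genus is $k$. The circles $|v|=|r_a|$, called
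\emph{waists}, cut $\Sigma$ into the pieces
\[
\Omega_l=\{z\in Z_l:\ |z-p_a|\geqslant|r_a|\text{ for every mouth $a$ of }Z_l\}.
\]

Consider the antilinear map $J(f,g)=(-\bar g,\bar f)$, and for a
$\C^2$-valued function $H$ put
\[
(\cG_aH)(v)=\frac{r_a}{v}\,JH(\bar r_a^{\,2}/\bar v).
\]
Since $J^2=-1$, we have $\cG_a\cG_{a^*}=\mathrm{id}$. We look for holomorphic
maps $F:D_l\to\C^2$, one for each sheet, such that on every neck
\begin{equation}\label{eq:glue}
F(p_a+\cdot)=\cG_a\big[F(p_{a^*}+\cdot)\big].
\end{equation}
Mark the values at $a^*$ with a star. As
$\overline{dv_*}=-r_a^2v^{-2}dv$, relation \eqref{eq:glue} implies
\begin{equation}\label{eq:forms}
f^2dv=-\overline{g_*^2dv_*},\qquad g^2dv=-\overline{f_*^2dv_*},\qquad
fg\,dv=\overline{f_*g_*dv_*}.
\end{equation}
So $\omega$ is then a well-defined form on $\Sigma$.

\medskip\noindent{\bf The integral equation.}
Let $\langle\cdot\rangle$ denote the mean over the circle $|w|=\delta$. We
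shall obtain $F$ from the equation
\begin{equation}\label{eq:integral}
F(z)=(\cos\theta_l,0)+\sum_{a\text{ on }Z_l}r_a
\Big\langle\coth\Big(z-p_a-\frac{r_a^2}{\bar w}\Big)\,JF(p_{a^*}+w)\Big\rangle,
\qquad z\in D_l .
\end{equation}

\begin{proposition}\label{prop:spinor}
For small $|t|$, equation \eqref{eq:integral} has exactly one solution that
is continuous and uniformly bounded on the circles $|z-p_a|=\delta$. It is
holomorphic on each $D_l$ and satisfies \eqref{eq:glue} for $t>0$. Moreover:
\begin{enumerate}[\rm(i)]
\item At distance more than $\delta/2$ from the mouths, $F=(1,0)+tG$, where
$G$ is smooth in $(t,\xi,z)$ and equals
$\big(0,\sum_a\rho_a\coth(z-p_a)\big)$ at $t=0$.
\item In the same region, $F=F(\pm\infty)+O(te^{-2|\re z|})$ for
$\pm\re z\geqslant0$, and $F(+\infty)+F(-\infty)=(2\cos\theta_l,0)$.
\item For fixed $R\geqslant1$ and small $t>0$, $F(p_a+v)=(1,r_a/v)+O(t)$ on
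$|r_a|/R\leqslant|v|\leqslant\delta$, with a constant depending on $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restricted to the circles, \eqref{eq:integral} reads $\varphi=A+tL\varphi$
in the Banach space of bounded families $\varphi=(\varphi_a)$ of continuous
maps $\{|w|=\delta\}\to\C^2$. Here $A=(1,0)+O(t^2)$. The argument of $\coth$
stays at distance at least $\delta/2$ from its poles, so $L$ is a bounded
real-linear operator depending smoothly on $(t,\xi)$. Hence
$\varphi=(1-tL)^{-1}A$ is the unique solution, and it is smooth in
$(t,\xi)$. The right side of \eqref{eq:integral} extends it holomorphically
to the $D_l$.

Inserting $J\varphi=(0,1)+O(t)$ in \eqref{eq:integral} gives (i). Item (ii)
follows from the exponential convergence of $\coth$ to $\pm1$. For (iii), note
also that $\coth(v-r_a^2/\bar w)=1/v+O(1)$ when
$|r_a|/R\leqslant|v|\leqslant\delta$.

To prove \eqref{eq:glue}, write $F(p_a+v)=H_a(v)+P_a(v)$ with
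\[
P_a(v)=r_a\Big\langle\frac{J\varphi_{a^*}(w)}{v-r_a^2/\bar w}\Big\rangle .
\]
The function $P_a$ is holomorphic for $|v|>|r_a|^2/\delta$ and vanishes at
infinity. By \eqref{eq:integral}, $H_a$ is holomorphic for $|v|<2\delta$.
Cauchy's formula at the mouth $a^*$ therefore gives
\[
H_{a^*}(v_*)=\Big\langle\frac{w\,\varphi_{a^*}(w)}{w-v_*}\Big\rangle,
\qquad|v_*|<\delta .
\]
Putting $v_*=\bar r_a^{\,2}/\bar v$ and applying $J$, we find
$\cG_aH_{a^*}=P_a$. Exchanging $a$ with $a^*$ and applying $\cG_a$, we find
$\cG_aP_{a^*}=H_a$. The sum of these two identities is \eqref{eq:glue}.
\end{proof}

By (i) and (iii), $f=1+O(t)$ on every $\Omega_l$. In particular, there are no
branch points.

\section{The matching of periods}\label{sec:periods}

\noindent{\bf The waists.}
For each mouth let
\[
(\alpha_a,\beta_a,\gamma_a)=\frac1{2\pi i}\oint_{|v|=\delta}(f^2,g^2,fg)\,dz .
\]
The map $v\mapsto v_*$ preserves the counterclockwise orientation of circles.
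So \eqref{eq:forms} gives $\alpha_a=\bar\beta_{a^*}$ and
$\gamma_a=-\bar\gamma_{a^*}$. The period of $\omega$ on the waist is
$\big(2\pi i(\alpha_a+\bar\beta_a),-4\pi\im\gamma_a\big)$. It vanishes if and
only if
\begin{equation}\label{eq:waist}
\beta_a+\beta_{a^*}=0,\qquad \gamma_a\in\R .
\end{equation}
In that case $\omega$ has a primitive on the neck, and termwise integration of
Laurent series shows that its mean on the circle $|v|=s$ is
\begin{equation}\label{eq:mean}
2(-\bar\beta_a,\gamma_a)\log s+\text{const}.
\end{equation}
By Proposition~\ref{prop:spinor} and its proof, the bounded families
$(\gamma_a/t)$ and $(\beta_a/t^2)$ are smooth functions of $(t,\xi)$. At
$t=0$ they are given by
\begin{equation}\label{eq:limit}
\frac{\gamma_a}t=\rho_a,\qquad
\frac{\beta_a}{2t^2}=\sum_{b\neq a}\rho_a\rho_b\coth(p_a-p_b),
\end{equation}
where $b$ runs over the other mouths of the same sheet.

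\medskip\noindent{\bf The ends.}
On $Z_l$ write $F(\pm\infty)=(\cos\theta_l\pm B_1,\pm B_2)$. Cauchy's theorem
on the cylinder, applied to $f^2$, $g^2$ and $fg$, gives
\begin{equation}\label{eq:residue}
\sum_a\alpha_a=2B_1\cos\theta_l,\qquad\sum_a\beta_a=0,\qquad
\sum_a\gamma_a=B_2\cos\theta_l ,
\end{equation}
the sums being over the mouths of $Z_l$. Let $b_l$ be the sum of the
$\beta_{\nu^-}$ over the necks of layer $l$. The middle identity shows that
\begin{equation}\label{eq:telescope}
\sum_{\nu\text{ in layer }l}(\beta_{\nu^-}+\beta_{\nu^+})=b_l-b_{l+1},
\end{equation}
and that $b_l=0$ on a bottom sheet. On a top sheet $b_l=0$ as an empty sum.

\medskip\noindent{\bf The handles.}
Let $a$ be a mouth of layer $0$. In its sheet, integrate $\omega$ from
$i\pi/4$ horizontally, then down to $p_a+i\delta$, and then counterclockwise
along $|v|=\delta$ through an angle $\phi$. Let $m_a$ be the mean of the result
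over $\phi\in[0,2\pi]$. For $1\leqslant j\leqslant n$ define
\[
\Delta_j=(\Delta_j^h,\Delta_j^v)=m_{j^-}-m_{j^+}
+4\big(\bar\beta_{j^-},\re\gamma_{j^+}\big)\log\frac{\delta}{t|\rho_j|}\in\C\times\R .
\]
Suppose that \eqref{eq:waist} holds in layer $0$. By \eqref{eq:mean},
$\Delta_j$ is the integral of $\omega$ from $i\pi/4\in Z_0$ to
$i\pi/4\in Z_1$ along any path that crosses neck $j$ once and otherwise stays
in the strips $|\im z|<\pi/3$ of $\Omega_0$ and $\Omega_1$. So the
$\Delta_j-\Delta_1$ are the periods on the $k$ handles.

Proposition~\ref{prop:spinor}(i) gives $m_a=(p_a-i\pi/4,0)+tS_0$, and hence
\begin{equation}\label{eq:handle}
\Delta_j^h=q_j-q_j'+tS_1+t^2S_2\log t,\qquad
\frac{\Delta_j^v}{4t\log(1/t)}=\frac{\re\gamma_{j^+}}{t}+\frac{S_3}{\log t},
\end{equation}
where the $S_i$ denote smooth functions of $(t,\xi)$.

\medskip\noindent{\bf The system.}
Let $\mu$ be a small complex number in case~2, and let $\mu=0$ in cases~1
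and~3. For $t>0$ we impose the following equations, for all
$j=1,\dots,n$, all $i=2,\dots,n$, the neck $\nu$ of each layer $m\neq0$, and all
$l\in\Lambda_*$:
\begin{gather}
\frac{\gamma_{\nu^+}}t=c_m,\qquad\frac{\im\gamma_{j^+}}t=0,\qquad
\sum_j\frac{\re\gamma_{j^+}}t=n,\qquad
\frac{\Delta^v_i-\Delta^v_1}{4t\log(1/t)}=0,\label{eq:S1}\\
\sum_j(q_j-q_j')=0,\qquad\Delta_i^h-\Delta_1^h=0,\label{eq:S2}\\
\frac{\beta_{j^-}+\beta_{j^+}}{2t^2}=0,\qquad\frac{b_l}{2t^2}=\mu .\label{eq:S3}
\end{gather}

\begin{proposition}\label{prop:solve}
There is $\varepsilon>0$ such that, for all sufficiently small $t>0$ and
$|\mu|$, this system has exactly one solution with
$\|\xi-\xi^\circ\|<\varepsilon$. The solution depends smoothly on $(t,\mu)$.
\end{proposition}

\begin{proof}
The left sides define a map between spaces of bounded families, smooth for
$t>0$. By \eqref{eq:limit} and \eqref{eq:handle}, this map and its derivative
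in $\xi$ extend continuously to $t=0$. At $t=0$ the system is triangular.

Equations \eqref{eq:S1} become $\rho_\nu=c_m$, $\im\rho_j=0$,
$\sum\re\rho_j=n$ and $\re\rho_i=\re\rho_1$. This is an invertible linear
system for $\rho$, solved by the central value. Equations \eqref{eq:S2} become
an invertible linear system for $q-q'$, solved by $q'=q$. With these values,
\eqref{eq:limit} and the identity $\coth(z+i\pi/2)=\tanh z$ give
\begin{align*}
\frac{\beta_{j^-}+\beta_{j^+}}{2t^2}
&=2\sum_{i\ne j}\coth(q_j-q_i)-c_{-1}\tanh q_j-c_1\tanh(q_j-u_1)
=-\partial_{q_j}E(q,u_1),\\
\frac{b_1}{2t^2}&=-c_1\sum_j\tanh(u_1-q_j)=-\partial_uE(q,u_1),\\
\frac{b_l}{2t^2}&=-n^2\tanh u_l\qquad(l\in\Lambda_*,\ l\neq1).
\end{align*}
In case~1 only the first line occurs, with $c_1=0$. These functions are
holomorphic in $(q,u)$. By Lemma~\ref{lem:energy} they vanish at
$(q^\circ,0)$, and their Jacobian there has a bounded inverse: it consists of
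minus the Hessian of $E$ and of diagonal entries $-n^2$. The implicit function
theorem, with $(t,\mu)$ as a continuous parameter, completes the proof.
\end{proof}

\begin{proposition}\label{prop:immersion}
For this solution, $\omega$ integrates to a minimal immersion
$X:\Sigma\to\R^3/T$. Each sheet has two Scherk-type ends, with directions
$(\pm\cos2\theta_l,0,\sin2\theta_l)$.
\end{proposition}

\begin{proof}
All the $\gamma_a$ are real by \eqref{eq:S1}. Equations \eqref{eq:S3} give
\eqref{eq:waist} in layer $0$, so $b_0=b_1$ by \eqref{eq:telescope}. They also
give $b_l=2t^2\mu$ for $l\in\Lambda_*$. The same equality holds on a top or
bottom sheet, because then $\mu=0$. Thus all the $b_l$ are equal, and
\eqref{eq:telescope} gives \eqref{eq:waist} in the remaining layers. The
periods on the handles vanish by \eqref{eq:S1} and \eqref{eq:S2}.

On $Z_l$ we now have $\sum\alpha_a=-\sum\bar\beta_a=0$ and
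$\sum\gamma_a=t\sigma_l=\sin\theta_l\cos\theta_l$. By \eqref{eq:residue},
$F(\pm\infty)=(\cos\theta_l,\pm\sin\theta_l)$. With $z=x+iy$ and $\pm x$
large, Proposition~\ref{prop:spinor}(ii) gives
\begin{equation}\label{eq:end}
\omega=(\cos2\theta_l\,dx+i\,dy,\ \pm\sin2\theta_l\,dx)+O(te^{-2|x|}).
\end{equation}
So the loops around the ends have period $T$, and the ends are as stated. These
loops, the waists and the $k$ handle loops generate the homology of $\Sigma$.
\end{proof}

\section{Embeddedness}\label{sec:embedded}

Write $X=(W,X_3)$ with $W=X_1+iX_2$, and normalize $X=0$ at
$i\pi/4\in Z_0$. For small $t$, both $|r_a|$ and $|\gamma_a|$ lie between $t/2$
and $2nt$. Since $r_a=\gamma_a+O(t^2)$, we may replace $r_a/v$ by
$\gamma_a/v$ in Proposition~\ref{prop:spinor}(iii).

\medskip\noindent{\bf The necks.}
Fix $R>1$, to be chosen below, and let
$N_\nu=\{|r_a|/R\leqslant|v|\leqslant R|r_a|\}$ be the central part of the neck
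$\nu$, where $a=\nu^+$. In the coordinate $\zeta=v/\gamma_a$ we have
$F=(1,1/\zeta)+O(t)$ on $N_\nu$. Hence $X/\gamma_a$ is, up to a translation,
within $O(t)$ of the catenoid $(\zeta+1/\bar\zeta,2\log|\zeta|)$ in the $C^1$
norm on a fixed compact annulus. For small $t$, it follows that $X$ is
injective on $N_\nu$ and that $X(N_\nu)$ has diameter $O(t)$.

In the next two paragraphs we use Proposition~\ref{prop:spinor}(iii) only for
$|v|\geqslant|r_a|$, so the constants $C$ do not depend on $R$.

\medskip\noindent{\bf The horizontal coordinate.}
Lift $W$ to the preimage of $\Omega_l$ in $\C$. With $a$ the nearest mouth,
\begin{equation}\label{eq:dW}
|dW-dz|\leqslant\big(|r_a|^2/|v|^2+Ct\big)|dz| .
\end{equation}
Join two points $z,z'$ by a segment, replacing each chord of a removed disk by
the shorter arc. This path passes within $\delta$ of at most $C(1+|z-z'|)$
lifted mouths, and each contributes $O(t)$ to the integral of
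$|r_a|^2/|v|^2$. Therefore
\begin{equation}\label{eq:W}
|W(z)-W(z')-(z-z')|\leqslant Ct\,(1+|z-z'|).
\end{equation}

\noindent{\bf The height.}
Let $Y=X_3-\tan(2\theta_0)|X_1|$. In cases~2 and~3 this is just $X_3$. In
case~1 the correction levels the middle sheet; note that there
$X_1=\cos2\theta_l\re z+O(1)$ on all three sheets. Let $h_l$ be the value of
$X_3$ at $i\pi/4\in Z_l$. Integrating $\omega$ by means of
Proposition~\ref{prop:spinor} and \eqref{eq:end}, we get on $\Omega_l$
\begin{equation}\label{eq:Y}
Y=\begin{cases}
h_l+2\gamma_a\log|v|+O(t)&\text{if }|v|=|z-p_a|\leqslant\delta,\\
h_l+\lambda_l|\re z|+O(t)&\text{outside these disks,}
\end{cases}
\end{equation}
where $\lambda_l=\sin(2\theta_l-2\theta_0)/\cos2\theta_0$ has the sign of
$\sigma_l-\sigma_0$. Evaluating $Y$ on a waist of layer $l$ from both sides
gives
\[
h_{l+1}-h_l=4\gamma_{\nu^+}\log(1/t)+O(t).
\]
So the numbers $\eta_l=(h_l+h_{l+1})/2$ satisfy
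$\eta_{l+1}-\eta_l\geqslant t\log(1/t)$.

On $\Omega_l$ and on $\Omega_{l+1}$, let $d_l$ be the distance to the mouths
of layer $l$, truncated at $\delta$. Then $d_l\geqslant t/2$. By
\eqref{eq:order} we have $\lambda_l\leqslant0\leqslant\lambda_{l+1}$. Also
$\gamma_{\nu^+}=-\gamma_{\nu^-}\geqslant t/2$ for every neck. Hence
\eqref{eq:Y} yields
\begin{equation}\label{eq:slab}
Y\leqslant\eta_l-t\log\frac{d_l}t+Ct\ \text{ on }\Omega_l,\qquad
Y\geqslant\eta_l+t\log\frac{d_l}t-Ct\ \text{ on }\Omega_{l+1}.
\end{equation}

\begin{proposition}\label{prop:embedded}
For small $t$, the map $X:\Sigma\to\R^3/T$ is a proper embedding.
\end{proposition}

\begin{proof}
Take $R\geqslant 4e^{2C}$, with $C$ as in \eqref{eq:W} and \eqref{eq:slab},
and then take $t$ small. Suppose that $X(z)=X(z')$, with $z\in\Omega_l$,
$z'\in\Omega_{l'}$ and $l\leqslant l'$.

If $l=l'$, choose lifts with $W(z)=W(z')$. By \eqref{eq:W},
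$|z-z'|\leqslant2Ct$. If the segment $[z,z']$ stays at distance at least
$2|r_a|$ from every mouth $a$, then \eqref{eq:dW} gives
$|dW-dz|\leqslant\frac12|dz|$ along it, and so $z=z'$. Otherwise both points
are within $(2+4C)|r_a|$ of one mouth $a$. They then lie in the same $N_\nu$,
where $X$ is injective.

If $l<l'$, then \eqref{eq:slab} and the spacing of the $\eta_l$ force
$l'=l+1$ and $d_l(z),d_l(z')\leqslant2e^{2C}t$. So $z\in N_\nu$ and
$z'\in N_{\nu'}$ for two necks of layer $l$. By \eqref{eq:W}, the images of
distinct waists of that layer are at least $\delta$ apart. Thus $\nu=\nu'$,
and $z$ and $z'$ are the same point of $\Sigma$.

Finally, $X$ is proper on each $\Omega_l$ by \eqref{eq:end}. By
\eqref{eq:slab}, $|Y|\to\infty$ uniformly on $\Omega_l$ as $|l|\to\infty$. So
$X$ is proper.
\end{proof}

\section{The proofs of the theorems}\label{sec:proofs}

Let $M(t,\mu)\subset\R^3$ be the preimage of $X(\Sigma)$. It is a properly
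embedded minimal surface, and it is connected because $T$ is a period of
$\omega$. Its quotient has genus $k$ and two Scherk-type ends for each sheet.
These ends accumulate at one limit end for each direction in which $\Lambda$
is unbounded.

By \eqref{eq:slab}, the level set $\Gamma=\{Y=\eta_{-1}\}$ is nonempty and lies
in the central part of the neck of layer $-1$. In cases~2 and~3 it is a
horizontal section homologous to the waist. Since $b_{-1}=2t^2\mu$, formula
\eqref{eq:mean} shows that its upward flux is then
\begin{equation}\label{eq:flux}
4\pi\,(2t^2\bar\mu,\ nt)\in\C\times\R .
\end{equation}

\begin{lemma}\label{lem:period}
The translations preserving $M(t,\mu)$ are the integer multiples of $T$. Within
each case, surfaces with different values of $t$ are not congruent.
\end{lemma}

\begin{proof}
Let $\tau$ be such a translation. In cases~1 and~3, the two ends of the top
sheet are the only ones with their directions. So $\tau$ preserves their
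asymptotic planes and is parallel to $T$. In case~2, $\tau$ is horizontal,
since otherwise its powers would produce infinitely many disjoint handles in
the quotient. In all cases $\tau$ preserves $Y$, and hence $X(\Gamma)$. This
set has diameter $O(t)$ in $\R^3/T$, so $\tau\in\Z T$.

A congruence between two of the surfaces therefore descends to the quotients.
In case~1, the least angle between two ends is
$\arcsin(2nt)-\arcsin(2(n-1)t)$, which increases with $t$. In cases~2 and~3, a
congruence preserves the family of horizontal planes, as infinitely many ends
are horizontal. Horizontal ends carry no vertical flux, so by
\eqref{eq:flux} every compact regular horizontal section of the quotient has
vertical flux $4\pi nt$. In each case $t$ is determined.
\end{proof}

\subsection{The proof of Theorem~\ref{th1}}
In case~1 there are three sheets. The surfaces $M(t,0)$, for small $t>0$, are
singly periodic, and their quotients have genus $k$ and six Scherk-type ends.
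\qed

\subsection{The proof of Theorem~\ref{th2}}
In case~2 every $\theta_l$ vanishes. So the quotient of $M(t,\mu)$ has genus
$k$, infinitely many horizontal Scherk-type ends and two limit ends. These
surfaces form a three-parameter family, on which the flux \eqref{eq:flux} is a
coordinate. It remains to find the symmetric ones.

For $\epsilon=\pm1$ let $\kappa(z)=\epsilon\bar z$ and
$S(f,g)=(\bar f,\epsilon\bar g)$. Let $\xi$ be the solution for $(t,\mu)$.
Define $\tilde\xi$ by $\tilde p_a=\kappa(p_a)$ and
$\tilde\rho_a=\bar\rho_a$, reversing the numbering of layer $0$ if
$\epsilon=-1$. By the symmetry of $q^\circ$,
$\|\tilde\xi-\xi^\circ\|=\|\xi-\xi^\circ\|$. Since $SJ=\epsilon JS$ and $\coth$
is odd, the substitution $w\mapsto\kappa(w)$ shows that
$\tilde F=S\circ F\circ\kappa$ solves \eqref{eq:integral} for $\tilde\xi$. It
satisfies
\[
\tilde\beta_a=\epsilon\bar\beta_a,\qquad\tilde\gamma_a=\bar\gamma_a,\qquad
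\kappa^*\tilde\omega=(\epsilon\,d\overline W,dX_3).
\]
As $\kappa$ respects the gluing and the strips $|\im z|<\pi/3$, the periods of
$\tilde\omega$ on the waists and handles vanish. Hence $\tilde\xi$ solves
\eqref{eq:S1}--\eqref{eq:S3} for $(t,\epsilon\bar\mu)$.

If $\mu=\epsilon\bar\mu$, uniqueness in Proposition~\ref{prop:solve} gives
$\tilde\xi=\xi$. Then $\kappa$ is an involution of $\Sigma$ with fixed points,
and $X\circ\kappa=(\epsilon\overline W,X_3)+\text{const}$. So $M(t,\mu)$ is
symmetric in a plane orthogonal to the $x_1$-axis if $\epsilon=-1$, and to the
$x_2$-axis if $\epsilon=1$. Fix a small real $\mu_0>0$ and take
\[
\cK_1=\{M(t,i\mu_0)\}_{t},\qquad\cK_2=\{M(t,\mu_0)\}_{t}.
\]
A reflection in a vertical plane that preserves the quotient also preserves
$\Gamma$ and its flux \eqref{eq:flux}. So each of these surfaces has only the
stated one of the two symmetries, and the families are disjoint. \qed

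\subsection{The proof of Theorem~\ref{th3}}
Case~3 is defined for every $n\geqslant1$, that is, for every $k\geqslant0$.
Here $\theta_l=0$ for $l\leqslant1$, and $\Lambda$ is unbounded only below. The
quotient of $M(t,0)$ thus has genus $k$, one limit end and infinitely many
Scherk-type ends. All of these are horizontal except the two on the top sheet.
\qed

\end{document}
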